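# A Short Derivation of the Adaptive Detectors for Homogeneous plus Structured Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns adaptive detection of a multichannel signal in Gaussian disturbance of unknown covariance and deterministic subspace interference. Ciuonzo, De Maio and Orlando proved that the Durbin and Rao tests are equivalent for this problem and have the Constant False-Alarm Rate (CFAR) property. They also expressed seven detectors through the Maximal Invariant Statistic (MIS). We give a short, self-contained proof of these results under the same assumptions. It rests on two facts: the log-likelihood is quadratic in the mean, and subtracting interference leaves the interference-free rows of the data unchanged. No entry of the Fisher information matrix or of its inverse has to be computed.

**Index Terms.** Adaptive radar detection, CFAR, Durbin test, Rao test, GMANOVA, maximal invariants.

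## I. Introduction

### A. Motivation and Related Works

Many adaptive detection problems are instances of the Generalized Multivariate Analysis of Variance (GMANOVA), whose Generalized Likelihood Ratio (GLR) test was studied by Kelly and Forsythe [3]. Ciuonzo, De Maio and Orlando added structured interference to the model and found its MIS [2]. In [1] they derived the GLR, Rao, Wald, Gradient [4], Durbin [5], two-step GLR (2S-GLR) and Lawley–Hotelling (LH) statistics, and wrote each as a function of the MIS. Their theorem [1, Thm. 2] states that the Durbin test is equivalent to the Rao test and is CFAR.

The proof in [1] is computational. It assembles the Fisher Information Matrix (FIM) from Kronecker products, permutes it and inverts it by blocks. It then evaluates the Rao and Durbin statistics separately and compares them. Further projector and block-inverse identities lead to the MIS. The same method of evaluating and comparing was recently used for nonzero-mean clutter [6, App. E]. Related general studies address the invariance of the Rao and Wald tests [7] and complex-parameter forms of the criteria [8].

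Our argument borrows three ideas. In Gaussian linear models, the Rao and Wald statistics are known-covariance likelihood ratio statistics evaluated at the two covariance estimates; this is due to Breusch [9] (see also [10, Sec. 5]). Lemma 1 is the least-squares form of an identity of Khatri [11], which appears in the radar setting in [12]. The triangular whitening in Sec. II-A is the one used in [2]. Each of these facts is proved below in the form needed.

### B. Summary of the Contributions and Paper Organization

The detectors and their expressions are those of [1]. What this paper contributes is the proof:

- The Durbin and Rao statistics are shown to be equal from one first-order condition, without evaluating either.
- Their common value, and hence the CFAR property, is read from two blocks of the null covariance estimate that do not involve the estimated interference (Eq. (14)).
- The same two lemmas give the other five detectors and the special-case equivalences of [1]. Two of those cases extend at no cost to nonzero interference.

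Sec. II states the problem, Sec. III derives the detectors, Sec. IV treats special cases and Sec. V concludes. The lemmas and the theorem are proved in the appendices.

*Notation.* The symbols $(\cdot)^T$, $(\cdot)^\dagger$, $\mathrm{Tr}$ and $\Re$ denote transpose, conjugate transpose, trace and real part. We write $Q\succ0$ for a Hermitian positive definite matrix. Terms involving an empty block are zero.

## II. Problem Formulation

In the canonical form of [1], the data matrix $Z\in\mathbb C^{N\times K}$ satisfies

$$Z=AB_sC+W,\qquad B_s=\begin{bmatrix}B_t\\ B\end{bmatrix},\tag{1}$$

where:

- $A=[E_t\ \ E_r]$ consists of the first $J=t+r\le N$ columns of $I_N$, and $C=[I_M\ \ 0]$;
- $B_t\in\mathbb C^{t\times M}$ is the unknown interference and $B\in\mathbb C^{r\times M}$ is the unknown signal;
- the columns of $W$ are independent $\mathcal{CN}_N(0,R)$ vectors, with $R\succ0$ unknown.

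We test $\mathcal H_0:B=0$ against $\mathcal H_1$, under which $B$ is unrestricted. As in [1], we assume $K-M\ge N$.

Write $Z=[Z_c\ \ Z_\perp]$, where $Z_c$ has $M$ columns, and let $S=Z_\perp Z_\perp^\dagger$. Then $S\succ0$ almost surely, and we work on this event. In terms of the residual $X=Z_c-AB_s$, the log-likelihood is

$$\ell=-NK\ln\pi-K\ln\det R-\mathrm{Tr}\big[R^{-1}(S+XX^\dagger)\big].\tag{2}$$

We use the following real parameters and associated quantities:

- $\theta_r$ lists the real and imaginary parts of $B$. The vector $\mu$ lists $\theta_r$ followed by the real and imaginary parts of $B_t$. The vector $\theta$ lists $\mu$ followed by the $N^2$ real coordinates of $R$.
- $g=\partial\ell/\partial\mu$ is the score of the mean, and $\mathcal I(\theta)$ is the FIM. The subscripts $r$ and $rr$ select the entries belonging to $\theta_r$.
- $\hat\theta_i$ is the Maximum Likelihood (ML) estimate under $\mathcal H_i$. The corresponding values of $\theta_r,\mu,R,X$ are $\hat\theta_{r,i},\hat\mu_i,\hat R_i,\hat X_i$.

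Let $L_0$ and $L_1$ consist of the last $N-t$ and the last $N-J$ rows of $I_N$, respectively. Thus $L_i$ selects the rows whose mean must vanish under $\mathcal H_i$. Under that hypothesis the residual ranges over

$$\mathcal X_i=\{X:\ L_iX=L_iZ_c\},\qquad \mathcal X_0\subset\mathcal X_1.\tag{3}$$

### A. MIS for the considered problem

For $Q\succ0$ and $i=0,1$, define

$$G_i(Q)=(L_iZ_c)^\dagger(L_iQL_i^\dagger)^{-1}L_iZ_c,\qquad D_i=I_M+G_i(S).\tag{4}$$

The matrix $D_i$ depends only on $L_iZ$. It is unchanged when $L_iZ$ is multiplied on the left by an invertible matrix. We use this observation twice.

First, partition $Z_c$ and $S$ into blocks $Z_j$ and $S_{jk}$ according to the sizes $t,r,N-J$. Put $Z_{2.3}=Z_2-S_{23}S_{33}^{-1}Z_3$ and $S_{2.3}=S_{22}-S_{23}S_{33}^{-1}S_{32}$. The MIS of [2] is the pair

$$T_a=Z_{2.3}^\dagger S_{2.3}^{-1}Z_{2.3},\qquad T_b=Z_3^\dagger S_{33}^{-1}Z_3 .$$

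Subtracting $S_{23}S_{33}^{-1}$ times the third block row of $Z$ from the second turns $Z_2$ into $Z_{2.3}$, and turns $L_0SL_0^\dagger$ into $\mathrm{diag}(S_{2.3},S_{33})$. Hence

$$D_0=I_M+T_a+T_b,\qquad D_1=I_M+T_b.\tag{5}$$

This includes the case $J=N$, where $T_b=0$.

Second, write $R=UU^\dagger$ with $U$ upper triangular. Then $W=UW^\circ$, where $W^\circ$ has independent $\mathcal{CN}(0,1)$ entries. By triangularity, $L_iU=U_iL_i$ for an invertible trailing block $U_i$ of $U$. Under $\mathcal H_0$ we therefore have $L_iZ=U_iL_iW^\circ$ for both $i$. So $(D_0,D_1)$ takes the same value on $Z$ as on $W^\circ$, whose law involves neither $R$ nor $B_t$. Consequently, *every test based on $(D_0,D_1)$ is CFAR.*

## III. Detectors Design

All the statistics follow from two elementary lemmas.

**Lemma 1.** *Over $\mathbb R$ or $\mathbb C$, let $Q\succ0$, let $L$ have full row rank, and let $Y$ be given. Put*

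$$X_*=QL^\dagger(LQL^\dagger)^{-1}Y,\qquad G=Y^\dagger(LQL^\dagger)^{-1}Y.$$

*Then $LX_*=Y$, and every solution of $LX=Y$ satisfies*

$$X_*^\dagger Q^{-1}X=G,\qquad X^\dagger Q^{-1}X=G+(X-X_*)^\dagger Q^{-1}(X-X_*).\tag{6}$$

*Proof.* See Appendix A.

**Lemma 2.** *The FIM is positive definite and block diagonal with respect to $(\mu,R)$. Its $\mu$-block $F$ depends only on $R$, and for every $h$,*

$$\ell(\mu+h,R)=\ell(\mu,R)+g^Th-\tfrac12h^TFh.\tag{7}$$

*In particular, $\mathcal I_{rr}=F_{rr}$ and $[\mathcal I^{-1}]_{rr}=[F^{-1}]_{rr}$.*

*Proof.* See Appendix B.

By Eqs. (2), (3) and (6), the log-GLR for a known covariance $Q$ is

$$\Lambda(Q)\triangleq\max_{\mu}\ell(\mu,Q)-\max_{\mu:\,\theta_r=0}\ell(\mu,Q)=\mathrm{Tr}[G_0(Q)-G_1(Q)].\tag{8}$$

Note that $\Lambda(Q/c)=c\Lambda(Q)$ for $c>0$, and that $\Lambda(S)=\mathrm{Tr}[T_a]$. For $\Sigma\succ0$ we also use the identity

$$(\Sigma+VV^\dagger)^{-1}V=\Sigma^{-1}V(I+V^\dagger\Sigma^{-1}V)^{-1},\tag{9}$$

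which is checked by multiplying on the left by $\Sigma+VV^\dagger$.

Below, $\tau$ denotes a statistic as given by its general definition, and a subscripted $t$ denotes the same statistic in the normalization of [1].

### A. GLR

For fixed $\mu$, Eq. (2) has the unique maximizer $R=(S+XX^\dagger)/K$. To see this, apply $\ln x\le x-1$ to the eigenvalues of $R^{-1}(S+XX^\dagger)/K$. By Sylvester's determinant identity, the maximum is $-K\ln\det(I_M+X^\dagger S^{-1}X)$ plus a term free of $\mu$.

By Lemma 1, on $\mathcal X_i$ the matrix in this determinant is $D_i$ plus a positive semidefinite term that vanishes at exactly one point. Therefore

$$\hat X_i=SL_i^\dagger(L_iSL_i^\dagger)^{-1}L_iZ_c,\qquad K\hat R_i=S+\hat X_i\hat X_i^\dagger.\tag{10}$$

The $K$-th root of the GLR is the CFAR statistic

$$t_{\rm glr}=\det D_0/\det D_1.\tag{11}$$

### B. Rao statistic

The Rao statistic is defined by

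$$\tau_{\rm rao}=g_r^T[\mathcal I^{-1}]_{rr}\,g_r\Big|_{\hat\theta_0}.\tag{12}$$

The point $\hat\mu_0$ maximizes $\ell(\cdot,\hat R_0)$ subject to $\theta_r=0$, so the $B_t$-entries of $g$ vanish at $\hat\theta_0$. Lemma 2 then gives

$$\tau_{\rm rao}=g^TF^{-1}g=2\max_h\big(g^Th-\tfrac12h^TFh\big)=2\Lambda(\hat R_0).\tag{13}$$

*CFARness of the Rao test.* By Eqs. (4) and (8), only the two blocks $L_i\hat R_0L_i^\dagger$ enter $\Lambda(\hat R_0)$. Whatever the interference estimate is, $\hat X_0$ belongs to both sets in Eq. (3). Hence

$$K\,L_i\hat R_0L_i^\dagger=L_iSL_i^\dagger+(L_iZ_c)(L_iZ_c)^\dagger,\qquad i=0,1.\tag{14}$$

Eq. (9) with $V=L_iZ_c$ now gives $G_i(\hat R_0)=KG_i(S)D_i^{-1}=K(I_M-D_i^{-1})$. Therefore

$$t_{\rm rao}\triangleq\tfrac12\tau_{\rm rao}=K\,\mathrm{Tr}[D_1^{-1}-D_0^{-1}],\tag{15}$$

and the test is CFAR.

### C. Wald statistic

The Wald statistic is defined by

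$$\tau_{\rm wald}=\hat\theta_{r,1}^T\big\{[\mathcal I^{-1}(\hat\theta_1)]_{rr}\big\}^{-1}\hat\theta_{r,1}.$$

At $\hat\theta_1$ we have $g=0$. Apply Eq. (7), and then Lemma 1 with $Q=F^{-1}$ and $Lh=h_r$, to obtain

$$2\Lambda(\hat R_1)=\min\{h^TFh:\ h_r=-\hat\theta_{r,1}\}=\tau_{\rm wald}.\tag{16}$$

*CFARness of the Wald test.* The part of $\ell(\mu,Q)$ that varies with $\mu$ is

$$2\Re\,\mathrm{Tr}[Z_c^\dagger Q^{-1}AB_s]-\mathrm{Tr}[B_s^\dagger A^\dagger Q^{-1}AB_s].$$

So $\Lambda(Q)$ depends on $Q$ only through $Q^{-1}A$. Since $L_1A=0$, Eq. (10) gives $\hat X_1^\dagger S^{-1}A=0$, and hence $K\hat R_1S^{-1}A=A$. Thus $\Lambda(K\hat R_1)=\Lambda(S)$, which yields the CFAR statistic

$$t_{\rm wald}\triangleq\tfrac1{2K}\tau_{\rm wald}=\Lambda(S)=\mathrm{Tr}[T_a].\tag{17}$$

### D. Gradient statistic

The Gradient statistic is defined by $\tau_{\rm grad}=g_r(\hat\theta_0)^T\hat\theta_{r,1}$. The other entries of $g(\hat\theta_0)$ vanish, so $\tau_{\rm grad}$ is the derivative of $\ell(\cdot,\hat R_0)$ at $\hat\mu_0$ along $\hat\mu_1-\hat\mu_0$. By Eq. (2),

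$$t_{\rm grad}\triangleq\tfrac12\tau_{\rm grad}=\Re\,\mathrm{Tr}\big[(\hat X_0-\hat X_1)^\dagger\hat R_0^{-1}\hat X_0\big].\tag{18}$$

*CFARness of the Gradient test.* Since $\hat X_0\in\mathcal X_i$, Eq. (6) gives $\hat X_i^\dagger S^{-1}\hat X_0=G_i(S)$ for both $i$. Eq. (9) then gives $\hat R_0^{-1}\hat X_0=KS^{-1}\hat X_0D_0^{-1}$. We obtain the CFAR statistic

$$t_{\rm grad}=K\,\mathrm{Tr}[T_aD_0^{-1}].\tag{19}$$

The real part has been dropped because a product of two Hermitian matrices has real trace.

### E. Durbin statistic

Let $u$ maximize $\ell$ over $\theta_r$ while $B_t$ and $R$ are held at their ML estimates under $\mathcal H_0$. The Durbin statistic is defined by

$$\tau_{\rm dur}=u^T\,\mathcal I_{rr}\,[\mathcal I^{-1}]_{rr}\,\mathcal I_{rr}\,u,\tag{20}$$

with the FIM evaluated at $\hat\theta_0$. The following is [1, Thm. 2], together with the value of the statistic.

**Theorem 3.** *For the problem in Eq. (1), and for all data with $S\succ0$,*

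$$\tau_{\rm dur}=\tau_{\rm rao}=2K\,\mathrm{Tr}\big[(I_M+T_b)^{-1}-(I_M+T_a+T_b)^{-1}\big].\tag{21}$$

*In particular, the Durbin and Rao tests are statistically equivalent, and both are CFAR with respect to $R$ and $B_t$.*

*Proof.* See Appendix C. Secs. III-C and III-D are not used.

### F. Two-step GLR (2S-GLR)

This detector inserts the estimate $S/(K-M)$ into the known-covariance GLR. By Eq. (17), its logarithm is

$$\Lambda\big(S/(K-M)\big)=(K-M)\,t_{\rm wald}.$$

The 2S-GLR and Wald tests are therefore equivalent, and both are CFAR. This is [1, Lem. 3].

### G. Lawley–Hotelling (LH) statistic

Eq. (11) can be written as $t_{\rm glr}=\det(I_M+\Upsilon)$, where $\Upsilon=D_1^{-1/2}(D_0-D_1)D_1^{-1/2}$. The LH statistic is by definition the trace of $\Upsilon$. It is thus the CFAR statistic

$$t_{\rm lh}=\mathrm{Tr}[T_aD_1^{-1}].\tag{22}$$

Table I collects the results. The identities $I-(I+T)^{-1}T=(I+T)^{-1}$ and $T-T(I+T)^{-1}T=I-(I+T)^{-1}$ show that it agrees with the MIS column of [1, Table I]. The projector expressions in that table are recovered in Appendix D.

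**Table I.** The detectors as functions of the MIS, with $D_0=I_M+T_a+T_b$ and $D_1=I_M+T_b$.

| Detector | MIS function |
|---|---|
| GLR | $\det D_0/\det D_1$ |
| Rao/Durbin | $K\,\mathrm{Tr}[D_1^{-1}-D_0^{-1}]$ |
| Wald/2S-GLR | $\mathrm{Tr}[T_a]$ |
| Gradient | $K\,\mathrm{Tr}[T_aD_0^{-1}]$ |
| LH | $\mathrm{Tr}[T_aD_1^{-1}]$ |

## IV. Detectors in Special Cases

### A. Point-like and Range-spread Targets

Suppose that $M=1$ or $r=1$. Then $T_a$ has rank at most one, so $\Upsilon$ has eigenvalues $\lambda,0,\dots,0$ with $\lambda\ge0$. Since $D_0=D_1^{1/2}(I_M+\Upsilon)D_1^{1/2}$,

$$t_{\rm glr}=1+\lambda,\qquad t_{\rm lh}=\lambda,\qquad t_{\rm grad}=\frac{K\lambda}{1+\lambda}.$$

All three increase strictly with $\lambda$, so the GLR, LH and Gradient tests are equivalent. In [1] this is shown for $M=1$, and for $r=1$ with $t=0$. The argument above allows any $t$.

### B. Multidimensional Signals

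Suppose that $J=N$. Then $D_1=I_M$ and $T_a=D_0-I_M$, so Table I gives

$$t_{\rm rao}=t_{\rm grad},\qquad t_{\rm wald}=t_{\rm lh}.$$

The case $t=0$ is in [1]. Here too $t$ is arbitrary.

## V. Conclusions

We have reproved the Durbin–Rao theorem of [1], together with the closed forms and the CFAR property of all seven detectors, without additional assumptions. The two statistics are equal because the log-likelihood is quadratic in the mean. Their value follows from Eq. (14), in which the interference estimate does not appear.

## Appendix A. Proof of Lemma 1

Clearly $LX_*=Y$. If $LX=Y$, then

$$X_*^\dagger Q^{-1}X=Y^\dagger(LQL^\dagger)^{-1}LX=G.$$

This applies in particular to $X=X_*$. Since $G$ is Hermitian, expanding $(X-X_*)^\dagger Q^{-1}(X-X_*)$ gives $X^\dagger Q^{-1}X-G$. ∎

## Appendix B. Proof of Lemma 2

Let $e$ list the real and imaginary parts of $\sqrt2\,R^{-1/2}X$. Then $e=y-H\mu$, where $y$ is free of $\mu$, and $H$ has full column rank and depends only on $R$. Up to terms free of $\mu$, we have $\ell=-\frac12\|e\|^2$. Hence $g=H^Te$, and Eq. (7) holds with $H^TH$ in place of $F$. At the true parameter $e$ is a standard normal vector, so

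$$F=\mathbb E[gg^T]=H^TH\succ0.$$

At the true parameter we also have $S+XX^\dagger=WW^\dagger$. The derivative of $\ell$ with respect to $R$ in a Hermitian direction $\Delta\ne0$ is then a constant plus $\mathrm{Tr}[R^{-1}\Delta R^{-1}WW^\dagger]$. This has positive variance, so the $R$-block of the FIM is positive definite. It is also even in $W$, whereas $g$ is odd. Since $W$ and $-W$ have the same law, the cross block vanishes. ∎

## Appendix C. Equivalence between Rao and Durbin Statistics (Theorem 3)

By Eq. (7) at $\hat\theta_0$, the vector $u$ maximizes $g_r^Tu-\frac12u^T\mathcal I_{rr}u$. Therefore

$$\mathcal I_{rr}\,u=g_r.$$

Substituting this into Eq. (20) gives Eq. (12). The common value is given by Eq. (15), and the CFAR property follows from Sec. II-A. ∎

## Appendix D. Projector Forms

This appendix translates the results into the notation of [1]. Let $P_0(Q)$ and $P_1(Q)$ be the orthogonal projectors onto the ranges of $Q^{-1/2}E_t$ and $Q^{-1/2}A$, and let $P_\Delta=P_1-P_0$. The range of $P_i(Q)$ is $Q^{-1/2}\ker L_i$.

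Apply Lemma 1 with $L=L_i$ and $Y=L_iZ_c$. The columns of $Q^{-1/2}(Z_c-X_*)$ lie in that range, and the columns of $Q^{-1/2}X_*$ are orthogonal to it. Hence

$$Q^{-1/2}X_*=(I_N-P_i(Q))\,Q^{-1/2}Z_c.\tag{23}$$

It follows that

$$D_i=I_M+Z_c^\dagger S^{-1/2}(I_N-P_i(S))S^{-1/2}Z_c,$$

$$\Lambda(Q)=\mathrm{Tr}\big[Z_c^\dagger Q^{-1/2}P_\Delta(Q)Q^{-1/2}Z_c\big].$$

The first formula is the definition of $D_i$ in [1], and it gives the GLR and LH expressions there. The second gives the Rao expression at $Q=\hat R_0$ and the Wald expression at $Q=S$.

For the Gradient statistic, Eq. (10) gives $\hat X_i^\dagger S^{-1}E_t=0$ for both $i$. Hence $\hat R_0^{-1}E_t=KS^{-1}E_t$ and $(\hat X_0-\hat X_1)^\dagger\hat R_0^{-1}E_t=0$. The columns of $Z_c-\hat X_0$ lie in the range of $E_t$, so the last factor $\hat X_0$ in Eq. (18) may be replaced by $Z_c$. By Eq. (23), $\hat X_0-\hat X_1=S^{1/2}P_\Delta(S)S^{-1/2}Z_c$. Thus

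$$t_{\rm grad}=\Re\,\mathrm{Tr}\big[Z_c^\dagger S^{-1/2}P_\Delta(S)\,S^{1/2}\hat R_0^{-1}Z_c\big],$$

which is the remaining entry of [1, Table I].
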